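\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\newtheorem*{thme}{Theorem E}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}[thm]
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\add}{Add}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\itr}{Itr}
\DeclareMathOperator{\icub}{ICUB}
\newcommand{\s}{\subseteq}
\newcommand{\br}{\blacktriangleright}
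\newcommand{\cc}{{}^\curvearrowright}
\newcommand{\zfc}{\textsf{\textup{ZFC}}}
\newcommand{\pfa}{\textsf{\textup{PFA}}}
\renewcommand{\restriction}{\mathbin\upharpoonright}
\newcommand{\redum}{\mathrel{\hookrightarrow_{BM}}}
\newcommand{\reduO}{\mathrel{\hookrightarrow_1}}

\title{Internal reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We characterize filter reflection in the extension obtained by adding $\kappa^+$ many Cohen subsets to an arbitrary uncountable cardinal $\kappa=\kappa^{<\kappa}$. It coincides with a notion that we call \emph{internal reflection} and, granting large cardinals, need not coincide with classical reflection. In the same extension, we determine the Baire measurable reductions between the relations of equality modulo nonstationary on the higher Cantor and Baire spaces. It follows that, consistently, only the trivial reductions exist. This settles a question of Friedman, Hyttinen and Kulikov.
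\end{abstract}

\maketitle

\section{Introduction}

We fix once and for all an uncountable cardinal $\kappa$ with $\kappa^{<\kappa}=\kappa$, and reserve the letters $\theta,\lambda$ for cardinals in the interval $[2,\kappa]$.

For $S\s\kappa$, two functions in $\theta^\kappa$ are \emph{$=^\theta_S$-equivalent} iff they differ at only nonstationarily many points of $S$. In order to compare these equivalence relations, Fernandes, Moreno and Rinot introduced the following weakening of stationary reflection.

\begin{defn}[\cite{FMR}]
Let $X,S\s\kappa$ be stationary.
\begin{enumerate}
\item A sequence $\langle\mathcal F_\delta\mid\delta\in S\rangle$, in which each $\mathcal F_\delta$ is a filter over $\delta$, \emph{captures clubs} iff every club $C\s\kappa$ satisfies $C\cap\delta\in\mathcal F_\delta$ for all but nonstationarily many $\delta\in S$.
\item \emph{$X$ $\mathfrak f$-reflects to $S$} iff some stationary $S'\s S$ carries a sequence of filters that captures clubs and is such that every stationary $Y\s X$ satisfies $Y\cap\delta\in\mathcal F_\delta^+$ for stationarily many $\delta\in S'$.
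\item One adds \emph{with $\diamondsuit$} iff there is moreover a sequence $\langle Y_\delta\mid\delta\in S'\rangle$ such that the conclusion of (2) can be strengthened to $Y\cap\delta=Y_\delta\in\mathcal F_\delta^+$.
\end{enumerate}
\end{defn}

They showed that this principle yields a reduction of $=^\kappa_X$ to $=^\kappa_S$, that it holds in $\mathsf L$, and that it is independent of \zfc. Their Theorem~B provides a model in which $X$ does not $\mathfrak f$-reflect to $S$ whenever $X$ and $S$ are disjoint. Their Theorem~C says that if $\kappa$ is strongly inaccessible, then after forcing with $\add(\kappa,\kappa^+)$, filter reflection between disjoint sets is just classical reflection. Their argument also covers $\kappa=\mu^+$ with $\mu^{<\mu}=\mu$.

Here we treat all $\kappa$ and all pairs of stationary sets. The relevant notion is the following.

\begin{defn}\label{internal}
Fix an injective enumeration $\vec a=\langle a_\beta\mid\beta<\kappa\rangle$ of $H_\kappa$, and write $M_\delta:=\{a_\beta\mid\beta<\delta\}$. Let $E$ be the club of all $\delta<\kappa$ such that $M_\delta\cap\kappa=\delta$ and $M_\delta\prec(H_\kappa,{\in},\vec a)$.
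\begin{enumerate}
\item A subset of $\delta$, or a function with domain $\delta$, is \emph{$\delta$-internal} iff its restriction to each $\gamma<\delta$ belongs to $M_\delta$.
\item The \emph{internal trace} $\itr(Y)$ of $Y\s\kappa$ is the set of all $\delta\in E\cap\cof({>}\omega)$ such that $Y$ meets every $\delta$-internal club in $\delta$.
\item \emph{$X$ reflects internally to $S$} iff $S\cap\itr(Y)$ is stationary for every stationary $Y\s X$.
\end{enumerate}
\end{defn}

Any two enumerations give the same $M_\delta$ on a club, so Clause~(3) does not depend on $\vec a$. It holds vacuously for a nonstationary $X$. The definition descends from the ideal $I[\kappa-X]$ of \cite[\S5]{FMR}, but places no restriction on order-types.

\begin{thma}
After forcing with $\add(\kappa,\kappa^+)$, the following are equivalent for all stationary $X,S\s\kappa$:
\begin{enumerate}
\item $X$ $\mathfrak f$-reflects to $S$;
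\item $X$ $\mathfrak f$-reflects with $\diamondsuit$ to $S$;
\item $X$ reflects internally to $S$;
\item ${=^\kappa_X}\redum{=^2_S}$.
\end{enumerate}
\end{thma}

At the cardinals covered by \cite{FMR}, internal reflection is classical reflection (Lemma~\ref{compare}). One would like to drop the word ``internally'' at all other cardinals too, but this is impossible, both at successors of regulars and at successors of singulars.

\begin{thmb}
Suppose that $\kappa=\omega_2$ and $\pfa$ holds, or that $\kappa$ is the successor of the limit of an increasing $\omega$-sequence of Laver-indestructible supercompact cardinals. After forcing with $\add(\kappa,\kappa^+)$, there are disjoint stationary $X,S\s\kappa$ such that $X$ $\mathfrak f$-reflects to $S$, although no stationary subset of $X$ reflects in $S$.
\end{thmb}

The non-reduction results of \cite[Chapter~4]{FHK} and \cite[\S6]{FMR} exploit a stationary subset of $X$ that lies outside of $S$, so they cannot separate $=^\kappa_S$ from $=^2_S$. We shall instead obtain a canonical form for all Baire measurable homomorphisms (Theorem~\ref{canonization}), and deduce the following classification.

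\begin{thmc}
After forcing with $\add(\kappa,\kappa^+)$, for all stationary $X,S\s\kappa$:
\begin{enumerate}
\item If $\theta>\lambda$, then ${=^\theta_X}\redum{=^\lambda_S}$ iff $X$ reflects internally to $S$.
\item If $2\cdot\theta\le\lambda$ (e.g., if $\theta\le\lambda$ and $\lambda$ is infinite), then ${=^\theta_X}\redum{=^\lambda_S}$ iff $X\setminus S$ reflects internally to $S$.
\item If $\theta=\lambda$ is finite, then ${=^\theta_X}\redum{=^\lambda_S}$ iff there is $A\s X\cap S$ such that $X\setminus A$ reflects internally to $S\setminus A$.
\end{enumerate}
\end{thmc}

This covers all pairs of relations on the higher Cantor and Baire spaces. It omits the finite pairs with $\theta<\lambda<2\cdot\theta$. For those, the condition of Clause~(2) is necessary and that of Clause~(3) is sufficient. The two agree unless $X\cap S$ and $X\setminus S$ are both stationary, and we do not have an exact criterion of this kind in that last case.

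The next theorem has no exceptional cases. It shows that filter reflection can fail completely, and that the reducibility order can be as small as possible.

\begin{thmd}
In some cofinality-preserving forcing extension, $\kappa^{<\kappa}=\kappa$ and, for all stationary $X,S\s\kappa$ and all $\theta,\lambda$:
\begin{enumerate}
\item $X$ does not $\mathfrak f$-reflect to $S$;
\item ${=^\theta_X}\redum{=^\lambda_S}$ iff $X\setminus S$ is nonstationary and $\theta\le\lambda$.
\end{enumerate}
\end{thmd}

The necessity of the condition on $X\setminus S$ in such a model is from \cite[Corollary~6.19]{FMR}; what is new in Clause~(2) is the necessity of $\theta\le\lambda$. Friedman, Hyttinen and Kulikov \cite{FHK15} asked whether $=^\kappa_S$ is reducible to $=^2_S$ for $S=\kappa\cap\cof(\mu)$. The question reappears as \cite[Question~3.46]{KLLS} and is studied in \cite{AHKM}. The answer is positive in $\mathsf L$ by \cite{FMR}, so Theorem~D shows that it is independent of \zfc.

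The starting point for Theorems C and D is a result of \zfc, by which it does not matter which of the usual classes of reductions is used.

\begin{thme}
For all stationary $X,S\s\kappa$, ${=^\theta_X}\redum{=^\lambda_S}$ iff ${=^\theta_X}\reduO{=^\lambda_S}$.
\end{thme}

\subsection{Organization of this paper}
Section~\ref{secLip} contains the proof of Theorem~E. Section~\ref{secInt} develops the basic properties of internal reflection. In Section~\ref{secCap}, we identify the least sequence of filters that captures clubs in the Cohen extension. In Section~\ref{secRed}, we canonize homomorphisms and prove Theorems A and~C. Theorems D and B are proved in Sections \ref{secMin} and \ref{secInd}, respectively.

\subsection{Notation and conventions}
Filters are proper, and $\mathcal F^+$ is the family of sets that meet every member of $\mathcal F$. We write $\acc(c)$ for the set of elements of $c$ that are nonzero limit points of $c$, and $\tr(Y)$ for the set of $\delta\in\kappa\cap\cof({>}\omega)$ in which $Y\cap\delta$ is stationary. For $i<2$, $S^2_i:=\omega_2\cap\cof(\omega_i)$. The result of appending $i$ to a sequence $p$ is $p\cc i$.

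The topology of $\theta^\kappa$ is generated by the sets $N_p:=\{\eta\in\theta^\kappa\mid p\s\eta\}$ for $p\in\theta^{<\kappa}$. A set is \emph{comeager} iff it covers an intersection of $\kappa$ many dense open sets. A map is \emph{Baire measurable} iff the preimage of any open set agrees with an open set on a comeager set. A map $f$ is \emph{$1$-Lipschitz} iff $f(\eta)\restriction\alpha$ depends only on $\eta\restriction\alpha$. A \emph{homomorphism} sends equivalent points to equivalent points, and a \emph{reduction} also sends inequivalent points to inequivalent points. The existence of a Baire measurable (resp.~$1$-Lipschitz) reduction is denoted by $\redum$ (resp.~$\reduO$).

References to numbered statements of \cite{AHKM} and \cite{FMR} follow their arXiv versions.

\section{Baire measurable and Lipschitz reductions}\label{secLip}

The next fact is standard. See \cite[\S6]{FMR} for the case $\theta=2$; the general case is no different.

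\begin{fact}\label{baire}
Comeager subsets of $\theta^\kappa$ are dense, and every Baire measurable $f:\theta^\kappa\to\lambda^\kappa$ has a continuous restriction to some comeager set.
\end{fact}

The following lemma uses the device behind the Halko--Shelah theorem \cite{HS} that the club filter lacks the Baire property: one meets dense sets at successor stages while prescribing the values on a club. For a related argument about ideals over $\omega$, see \cite[\S1.c]{Kan}.

\begin{lemma}\label{stabilize}
Suppose that $f:\theta^\kappa\to\lambda^\kappa$ is Baire measurable and $H\s\theta^\kappa$ is comeager. There are a map $\varphi:\theta^\kappa\to H$ and a $1$-Lipschitz map $f':\theta^\kappa\to\lambda^\kappa$ such that, for every $\eta$, there is a club on which $\varphi(\eta)$ agrees with $\eta$ and $f'(\eta)$ agrees with $f(\varphi(\eta))$.
\end{lemma}
\begin{proof}
By shrinking $H$, assume that $H=\bigcap_{i<\kappa}U_i$ with each $U_i$ dense open, and that $f\restriction H$ is continuous. For $p\in\theta^{<\kappa}$, let $\tau(p)\supseteq p$ be an initial segment of some member of $H\cap N_p$, long enough that:
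\begin{itemize}
\item $N_{\tau(p)}\s U_i$ for all $i<\dom(p)$;
\item $f(\zeta)\restriction\dom(p)$ is the same for all $\zeta\in H\cap N_{\tau(p)}$.
\end{itemize}
Given $\eta$, let $p_0:=\emptyset$, let $p_{\alpha+1}:=\tau(p_\alpha\cc\eta(\dom(p_\alpha)))$, and take unions at limit stages. Then $\varphi(\eta):=\bigcup_{\alpha<\kappa}p_\alpha$ lies in $H$ and agrees with $\eta$ on the club $C_\eta:=\{\dom(p_\alpha)\mid\alpha<\kappa\}$.

Let $f'(\eta)$ agree with $f(\varphi(\eta))$ on $C_\eta$ and vanish elsewhere. Whether $\delta\in C_\eta$ depends only on $\eta\restriction\delta$. If $\delta=\dom(p_\alpha)$, then $\eta\restriction(\delta+1)$ determines $p_{\alpha+1}$, which in turn determines $f(\varphi(\eta))(\delta)$. So $f'$ is $1$-Lipschitz.
\end{proof}

As $1$-Lipschitz maps are continuous, Theorem~E follows from the next corollary.

\begin{cor}\label{lipschitz}
For every Baire measurable homomorphism $f$ from $=^\theta_X$ to $=^\lambda_S$, there is a $1$-Lipschitz map $f'$ such that $f'(\eta)=^\lambda_Sf(\eta)$ for all $\eta$.
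\end{cor}
\begin{proof}
With $\varphi$ and $f'$ as in the lemma, $f'(\eta)=^\lambda_Sf(\varphi(\eta))=^\lambda_Sf(\eta)$.
\end{proof}

\section{Internal reflection and canonical maps}\label{secInt}

For $P_1,\dots,P_n\s H_\kappa$, let $E(P_1,\dots,P_n)$ denote the club of all $\delta\in E$ such that $M_\delta\prec(H_\kappa,{\in},\vec a,P_1,\dots,P_n)$. Functions are identified with their graphs.

\begin{remark}\label{basic}
Let $\delta\in E$.
\begin{enumerate}
\item The intersection of two $\delta$-internal sets is $\delta$-internal. So if $\cf(\delta)>\omega$, the $\delta$-internal clubs generate a filter $\icub(\delta)$, and $\delta\in\itr(Y)$ iff $Y\cap\delta\in\icub(\delta)^+$.
\item If $\cf(\delta)=\omega$, every cofinal subset of $\delta$ of order-type $\omega$ is a $\delta$-internal club.
\item If $P\s\kappa$ or $P\in\kappa^\kappa$, and $\delta\in E(P)$, then the restriction of $P$ to $\delta$ is $\delta$-internal. In particular, the filters $\icub(\delta)$ capture clubs.
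\item Whether $\delta\in\itr(Y)$ depends only on $Y\cap\delta$ and $\vec a$, and is absolute between models with the same $H_\kappa$.
\end{enumerate}
\end{remark}

By Clauses (1) and (3), a stationary set that reflects internally to $S$ also $\mathfrak f$-reflects to $S$. Clearly $E\cap\tr(Y)\s\itr(Y)$. The following partial converse is essentially \cite[Lemma~5.6]{FMR}.

\begin{lemma}\label{compare}
If $\kappa$ is strongly inaccessible, or $\kappa=\mu^+$ with $\mu^{<\mu}=\mu$, then there is a club on which $\itr(Y)$ agrees with $\tr(Y)$ for all $Y\s\kappa$.
\end{lemma}
\begin{proof}
In the first case, let $\mu:=\kappa$. In both cases $|[\gamma]^{<\mu}|<\kappa$ for all $\gamma<\kappa$, so for club many $\delta$, we have $[\gamma]^{<\mu}\s M_\delta$ for all $\gamma<\delta$. For such $\delta$, every club in $\delta$ of order-type $\cf(\delta)$ is $\delta$-internal.
\end{proof}

\begin{lemma}[Transitivity]\label{trans}
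For every $Y\s\kappa$, $\itr(Y\cup\itr(Y))=\itr(Y)$.
\end{lemma}
\begin{proof}
Suppose that $\delta\in E\cap\cof({>}\omega)$ and $e$ is a $\delta$-internal club disjoint from $Y$. Let
$$e':=\{\gamma\in\acc(e)\mid e\cap\gamma\text{ is }\gamma\text{-internal}\}.$$
This set is closed in $\delta$. For $\gamma<\delta$ we have $e\cap\gamma\in M_\delta$, so by elementarity there is $\gamma'<\delta$ such that $M_{\gamma'}$ contains all initial segments of $e\cap\gamma$. As $\cf(\delta)>\omega$, it follows that $e'$ is unbounded in $\delta$. It is $\delta$-internal, since $e'\cap\gamma$ is definable from $\gamma$, $e\cap\gamma$ and $\vec a$. Finally, $e'$ is disjoint from $Y$, and for $\gamma\in e'$ the club $e\cap\gamma$ witnesses that $\gamma\notin\itr(Y)$. So $\delta\notin\itr(Y\cup\itr(Y))$. The other inclusion is trivial.
\end{proof}

\begin{defn}\label{canonical}
Let $X,S\s E$.
\begin{enumerate}
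\item For $\delta\in E$ and $p,q\in\kappa^\delta$, write $p\sim^X_\delta q$ iff $p$ and $q$ agree on $e\cap X$ for some $\delta$-internal club $e$ in $\delta$.
\item A sequence $g=\langle g_\delta:\theta^\delta\times\theta\to\lambda\mid\delta\in S\rangle$ is \emph{$X$-canonical} iff $g_\delta(p,i)=g_\delta(q,j)$ whenever $p\sim^X_\delta q$ and either $i=j$ or $\delta\notin X$.
\item For such $g$, define $f_g:\theta^\kappa\to\lambda^\kappa$ by $f_g(\eta)(\delta):=g_\delta(\eta\restriction\delta,\eta(\delta))$ for $\delta\in S$, and $f_g(\eta)(\delta):=0$ otherwise.
\end{enumerate}
\end{defn}

As $X$ consists of limit ordinals, Remark~\ref{basic} shows that
$$p\sim^X_\delta q\iff\delta\notin\itr(\{\alpha\in X\cap\delta\mid p(\alpha)\neq q(\alpha)\}).$$
So $\sim^X_\delta$ is an equivalence relation, with a single class if $\cf(\delta)=\omega$. If $\eta$ and $\xi$ agree on $C\cap X$ for a club $C$, then $f_g(\eta)$ and $f_g(\xi)$ agree on $E(C)$. Thus $f_g$ is a $1$-Lipschitz homomorphism from $=^\theta_X$ to $=^\lambda_S$.

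\section{Capturing clubs after adding Cohen sets}\label{secCap}

In this section and the next, we work in $V[G]$, where $G$ is $\add(\kappa,\kappa^+)$-generic over $V$. This forcing does not change $H_\kappa$, so we may take $\vec a\in V$. Call an intermediate model $W$ a \emph{Cohen ground} iff $V[G]$ is an $\add(\kappa,\kappa^+)$-generic extension of $W$.

\begin{fact}[folklore]\label{cohen}
\begin{enumerate}
\item Every subset of $H_\kappa$ belongs to some Cohen ground.
\item Cohen grounds agree with $V[G]$ on which of their subsets of $\kappa$ are stationary.
\item Suppose that $W$ is a Cohen ground and $\mathbb R\in W$ is an atomless ${<}\kappa$-closed poset of size $\kappa$. Then every condition of $\mathbb R$ belongs to a filter $H\in V[G]$, generic over $W$, such that $W[H]$ is a Cohen ground.
\end{enumerate}
\end{fact}

Here (1) follows from the $\kappa^+$-cc, and (2) from ${<}\kappa$-closure. Clause~(3) holds because $\mathbb R$, below any condition, is forcing equivalent to $\add(\kappa,1)$. The usual proof, which builds a dense tree from a refining sequence of maximal antichains, does not require separativity. As in \cite[Chapter~4]{FHK} and \cite[\S5]{FMR}, we apply (3) to posets that add functions together with a club.

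\begin{defn}
Given $\theta$ and $X\s E$, let $\mathbb T=\mathbb T(\theta,X)$ be the tree of all triples $u=(p,q,c)$ such that, for some $\gamma=\len(u)<\kappa$:
\begin{itemize}
\item $p,q\in\theta^\gamma$, and $c\s\gamma$ contains all of its nonzero limit points below $\gamma$;
\item $p$ and $q$ agree on $c\cap X$.
\end{itemize}
The order is end-extension, restrictions of triples are taken coordinatewise, and we write $u^0:=p$. A \emph{tactic} is a map $\sigma:\mathbb T\to\mathbb T$ such that each $\sigma(u)$ is a proper extension of $u$ of successor length. A node $u$ of nonzero limit length $\delta$ is \emph{$\sigma$-generic} iff $u$ extends $\sigma(u\restriction\gamma)$ for cofinally many $\gamma<\delta$.
\end{defn}

As a forcing, $\mathbb T$ is atomless, ${<}\kappa$-closed and of size $\kappa$. It adds a triple $(\eta,\xi,C)$ in which $C$ is a club and $\eta,\xi$ agree on $C\cap X$.

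\begin{lemma}\label{tactic}
Let $B\s\mathbb T$. Suppose that whenever $C$ is a club and $\eta,\xi\in\theta^\kappa$ agree on $C\cap X$, the set $\{\delta<\kappa\mid(\eta,\xi,C)\restriction(\delta+1)\in B\}$ is nonstationary. Then there is a tactic $\sigma$ such that no immediate successor of a $\sigma$-generic node is in $B$.
\end{lemma}
\begin{proof}
Let $W$ be a Cohen ground containing $X$ and $B$, and let $\dot T$ name the above set for the generic triple. By Fact~\ref{cohen} and the hypothesis, no condition forces over $W$ that $\dot T$ is stationary. So there is a name $\dot D$ for a club disjoint from $\dot T$. Choose a tactic $\sigma$ such that $\sigma(u)$ forces that $\dot D$ meets the interval $[\len(u),\len(\sigma(u)))$. A $\sigma$-generic node of length $\delta$ forces that $\delta\in\dot D$, whereas an element of $B$ of length $\delta+1$ forces that $\delta\in\dot T$.
\end{proof}

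\begin{defn}
Let $\sigma$ be a tactic.
\begin{enumerate}
\item $\eta\in\theta^\kappa$ is \emph{rich} iff every $u\in\mathbb T$ with $u^0\s\eta$ has an extension $v$ with $\sigma(v)^0\s\eta$.
\item For $\delta\in E(\mathbb T,\sigma)$, $p\in\theta^\delta$ is \emph{rich} iff it is $\delta$-internal and every $u\in\mathbb T\cap M_\delta$ with $u^0\s p$ has an extension $v\in\mathbb T\cap M_\delta$ with $\sigma(v)^0\s p$.
\end{enumerate}
\end{defn}

\begin{lemma}\label{rich}
Every $\eta\in\theta^\kappa$ agrees on a club with some rich $\eta'$. If $\eta'$ is rich, then so is $\eta'\restriction\delta$ for all $\delta\in E(\mathbb T,\sigma,\eta')$.
\end{lemma}
\begin{proof}
Let $u=(p,q,c)\in\mathbb T$. Any proper extension $p'$ of $p$ is $v^0$ for some extension $v$ of $u$: continue $q$ by copying $p'$, and add $\len(u)$ to $c$. So the requirement that $u$ imposes on a rich function defines a dense open set. The rich functions are therefore comeager, and Lemma~\ref{stabilize} (with any constant $f$) gives the first assertion. The second follows from elementarity.
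\end{proof}

The next lemma is the key to both Theorem~A and Theorem~C.

\begin{lemma}[Interpolation]\label{interpolation}
Suppose that $\delta\in E(\mathbb T,\sigma)$, that $p,p'\in\theta^\delta$ are rich, and that $e$ is a $\delta$-internal club such that $p$ and $p'$ agree on $e\cap X$. Then there are $r\in\theta^\delta$ and $c,c'\s\delta$ such that $(p,r,c)$ and $(p',r,c')$ are $\sigma$-generic nodes of $\mathbb T$ and $c\cap c'\s e$.
\end{lemma}
\begin{proof}
We define a continuous increasing sequence of ordinals $\gamma_\nu\in e\cup\{\delta\}$, along with the restrictions of $r,c,c'$ to $\gamma_\nu$. As long as $\gamma_\nu<\delta$, we maintain that $(p,r,c)\restriction\gamma_\nu$ and $(p',r,c')\restriction\gamma_\nu$ belong to $\mathbb T\cap M_\delta$.

$\br$ Let $\gamma_0:=\min(e)$. Below $\gamma_0$, let $r$ vanish and let $c,c'$ be empty.

$\br$ Given $\gamma_\nu<\delta$, proceed in four steps.
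\begin{enumerate}
\item Set $r(\gamma_\nu):=p(\gamma_\nu)$, and put $\gamma_\nu$ into both $c$ and $c'$. Both triples remain nodes, because $\gamma_\nu\in e$.
\item Let $v$ be the first extension of $(p,r,c)\restriction(\gamma_\nu+1)$, in the enumeration $\vec a$, with $\sigma(v)^0\s p$. As $p$ is rich, $v$ and $\sigma(v)$ lie in $M_\delta$. Continue $r$ and $c$ up to $\beta:=\len(\sigma(v))$ so that $(p,r,c)\restriction\beta=\sigma(v)$, adding no further points to $c'$.
\item Do the same for $(p',r,c')\restriction\beta$, reaching a length $\beta'<\delta$ and adding no further points to $c$.
\item Let $\gamma_{\nu+1}:=\min(e\setminus\beta')$. Continue $r$ by zeros up to $\gamma_{\nu+1}$, adding no further points to $c$ or $c'$.
\end{enumerate}
Since $\gamma_\nu+1$, $\beta$ and $\beta'$ are successor ordinals, the idle stretches do not violate the closure of $c$ or $c'$. Since $p$ and $p'$ are $\delta$-internal, all the nodes involved lie in $M_\delta$.

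$\br$ At a limit $\nu$, take unions, and stop if $\gamma_\nu=\delta$. Otherwise, $\gamma_\nu\in e$. Running the recursion with $p\restriction\gamma_\nu$, $p'\restriction\gamma_\nu$ and $e\cap\gamma_\nu$ in place of $p$, $p'$ and $e$ reproduces its first $\nu$ stages. These three parameters lie in $M_\delta$, so by elementarity the two nodes at stage $\nu$ do as well.

The recursion must reach $\delta$. Steps (2) and (3) make the two resulting nodes $\sigma$-generic, and the only common points of $c$ and $c'$ are the $\gamma_\nu$.
\end{proof}

\begin{thm}\label{capture}
Suppose that $\langle\mathcal F_\delta\mid\delta\in S\rangle$ captures clubs. Then, for all but nonstationarily many $\delta\in S$, $\cf(\delta)>\omega$ and $\icub(\delta)\s\mathcal F_\delta$.
\end{thm}
\begin{proof}
Let $\mathbb T:=\mathbb T(2,\emptyset)$. Let $B$ consist of the nodes $(p,q,c)$ of length $\delta+1$ with $\delta\in S$ and $c\cap\delta\notin\mathcal F_\delta$. Since the sequence captures clubs, Lemma~\ref{tactic} provides a tactic $\sigma$ for $B$. Fix a rich $\eta$, and let $\delta\in S\cap E(\mathbb T,\sigma,\eta)$.

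Given a $\delta$-internal club $e$, apply Lemma~\ref{interpolation} with $p=p'=\eta\restriction\delta$. Every node has an immediate successor, so the sets $c,c'$ that we obtain both lie in $\mathcal F_\delta$. Hence so does $e\supseteq c\cap c'$. Finally, if $\cf(\delta)=\omega$, there are two disjoint $\delta$-internal clubs, which is now impossible.
\end{proof}

For the positive direction, we adapt the argument of \cite[Lemma~3.6]{FMR}.

\begin{lemma}\label{diamond}
For every $S\s\kappa$, there is a sequence $\langle p_\delta\in\kappa^\delta\mid\delta<\kappa\rangle$ such that, for all $\eta\in\kappa^\kappa$ and $Y\s\kappa$, if $S\cap\itr(Y)$ is stationary, then so is $\{\delta\in S\cap\itr(Y)\mid p_\delta=\eta\restriction\delta\}$.
\end{lemma}
\begin{proof}
Let $W$ be a Cohen ground containing $S$. Let $\mathbb Q$ consist of all sequences $\langle p_\delta\in\kappa^\delta\mid\delta<\gamma\rangle$ with $\gamma<\kappa$, ordered by end-extension. By Fact~\ref{cohen}, $V[G]$ is an extension of $W$ by $\mathbb Q\times\add(\kappa,\kappa^+)$. We show that the sequence added by $\mathbb Q$ works.

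Suppose that $(s,k)$ forces that $\dot\eta\in\kappa^\kappa$, that $\dot C$ is a club, and that $S\cap\itr(\dot Y)$ is stationary. Pass to an extension of $W$ by a generic filter containing $(s,k)$. In this filter, choose a continuous decreasing sequence $\langle(s_\nu,k_\nu)\mid\nu<\kappa\rangle$ below $(s,k)$ such that, writing $\gamma_\nu:=\dom(s_\nu)$, the condition $(s_{\nu+1},k_{\nu+1})$ decides $\dot\eta\restriction\gamma_\nu$ and $\dot Y\cap\gamma_\nu$, and forces that $\dot C$ meets $[\gamma_\nu,\gamma_{\nu+1})$.

For some limit $\nu$, the ordinal $\delta:=\gamma_\nu$ lies in $S\cap\itr(Y)$, where $Y$ is the value of $\dot Y$. Then $(s_\nu,k_\nu)$ decides $\dot\eta\restriction\delta$, say as $p$, and by Remark~\ref{basic}(4) it forces that $\delta\in\dot C\cap\itr(\dot Y)$. Thus $(s_\nu\cc p,k_\nu)$ extends $(s,k)$ and forces that $\dot C$ meets the set in question.
\end{proof}

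\begin{cor}\label{filters}
For stationary $X,S\s\kappa$, Clauses (1)--(3) of Theorem~A are equivalent. If they hold, then $S$ may be partitioned into $\kappa$ many stationary sets, to each of which $X$ reflects internally.
\end{cor}
\begin{proof}
The implication $(2)\implies(1)$ is trivial. The implication $(1)\implies(3)$ follows from Theorem~\ref{capture}, since $\icub(\delta)\s\mathcal F_\delta$ entails $\mathcal F_\delta^+\s\icub(\delta)^+$.

Assume (3), and let $\langle p_\delta\mid\delta<\kappa\rangle$ be given by Lemma~\ref{diamond}. Taking $\eta$ to be the characteristic function of $Y$ shows that the filters $\icub(\delta)$ and the sets $Y_\delta:=p_\delta^{-1}\{1\}$ witness (2). For the last assertion, partition the nonzero elements $\delta$ of $S$ according to the value of $p_\delta(0)$, and put $0$, if present, in any piece.
\end{proof}

In particular, the question that closes \cite[\S3]{FMR} has a positive answer in $V[G]$.

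\section{Reduction and non-reduction}\label{secRed}

We keep working in $V[G]$. Let $X,S\s\kappa$ be stationary. Nothing that concerns us changes upon intersecting $X$ and $S$ with a club, so we assume that $X,S\s E$, and write $\sim_\delta$ for $\sim^X_\delta$.

\begin{thm}[Canonization]\label{canonization}
For every Baire measurable homomorphism $f$ from $=^\theta_X$ to $=^\lambda_S$, there is an $X$-canonical sequence $g$ such that $f_g(\eta)=^\lambda_Sf(\eta)$ for all $\eta\in\theta^\kappa$.
\end{thm}
\begin{proof}
By Corollary~\ref{lipschitz}, we may assume that $f$ is $1$-Lipschitz. Fix $h:\theta^{<\kappa}\to\lambda$ such that $f(\eta)(\delta)=h(\eta\restriction(\delta+1))$ for all $\eta$ and $\delta$. Let $\mathbb T:=\mathbb T(\theta,X)$, and let $B$ consist of the nodes $(p,q,c)$ of length $\delta+1$ with $\delta\in S$ and $h(p)\neq h(q)$. As $f$ is a homomorphism, Lemma~\ref{tactic} provides a tactic $\sigma$ for $B$.

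\begin{claim}
Suppose that $\delta\in S\cap E(\mathbb T,\sigma)$, that $p,p'\in\theta^\delta$ are rich, and that $p\sim_\delta p'$. For $i,j<\theta$, if $i=j$ or $\delta\notin X$, then $h(p\cc i)=h(p'\cc j)$.
\end{claim}
\begin{proof}
Let $r,c,c'$ be given by Lemma~\ref{interpolation}. Both $(p\cc i,r\cc i,c\cup\{\delta\})$ and $(p'\cc j,r\cc i,c'\cup\{\delta\})$ are immediate successors of $\sigma$-generic nodes. Neither is in $B$, so $h(p\cc i)=h(r\cc i)=h(p'\cc j)$.
\end{proof}

For $\delta\in S$, let $g_\delta(p,i):=h(p^*\cc i)$ if $\delta\in E(\mathbb T,\sigma)$ and there is a rich $p^*\sim_\delta p$. Otherwise, let $g_\delta(p,i):=0$. By the claim, $g$ is well-defined and $X$-canonical.

Given $\eta$, use Lemma~\ref{rich} to find a rich $\eta'$ that agrees with $\eta$ on a club. For every $\delta\in S\cap E(\mathbb T,\sigma,\eta')$, the function $\eta'\restriction\delta$ is rich, so that $f_g(\eta')(\delta)=f(\eta')(\delta)$. As $f_g$ and $f$ are both homomorphisms, $f_g(\eta)=^\lambda_Sf_g(\eta')=^\lambda_Sf(\eta')=^\lambda_Sf(\eta)$.
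\end{proof}

\begin{lemma}\label{necessary}
Suppose that ${=^\theta_X}\redum{=^\lambda_S}$. Then $X\setminus S$ reflects internally to $S$. If $\theta>\lambda$, then $X$ reflects internally to $S$.
\end{lemma}
\begin{proof}
By Theorem~\ref{canonization}, there is an $X$-canonical $g$ such that $f_g$ is a reduction. Suppose that $Y\s X$ is stationary, that $S\cap\itr(Y)$ is not, and that either $Y\cap S=\emptyset$ or $\theta>\lambda$. Let $0_\delta$ denote the zero function on $\delta$. For each $\delta\in Y$, we may pick distinct $i_\delta,j_\delta<\theta$ such that $g_\delta(0_\delta,i_\delta)=g_\delta(0_\delta,j_\delta)$ whenever $\delta\in S$.

Let $\eta$ and $\xi$ vanish outside of $Y$, and set $\eta(\delta):=i_\delta$ and $\xi(\delta):=j_\delta$ for $\delta\in Y$. Then $\eta$ and $\xi$ are not $=^\theta_X$-equivalent. However, for $\delta\in S\setminus\itr(Y)$ we have $\eta\restriction\delta\sim_\delta0_\delta\sim_\delta\xi\restriction\delta$, and hence
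$$f_g(\eta)(\delta)=g_\delta(0_\delta,\eta(\delta))=g_\delta(0_\delta,\xi(\delta))=f_g(\xi)(\delta).$$
This is a contradiction.
\end{proof}

The first part of the next lemma is a variant of \cite[Theorem~2.14]{FMR}.

\begin{lemma}\label{sufficient}
Each of the following implies that ${=^\theta_X}\reduO{=^\lambda_S}$:
\begin{enumerate}
\item $X$ reflects internally to $S$;
\item $2\cdot\theta\le\lambda$, and $X\setminus S$ reflects internally to $S$;
\item $\theta\le\lambda$, and $X\setminus A$ reflects internally to $S\setminus A$ for some $A\s X\cap S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $Z,T\s E$ and that $Z$ reflects internally to $T$. Let $\langle p_\delta\mid\delta<\kappa\rangle$ be given by Lemma~\ref{diamond} for $T$. Define $f_{Z,T}:\theta^\kappa\to2^\kappa$ by letting $f_{Z,T}(\eta)(\delta)=1$ iff $\delta\in T$ and $\eta\restriction\delta\sim^Z_\delta p_\delta$. This map comes from a $Z$-canonical sequence, so it is a $1$-Lipschitz homomorphism from $=^\theta_Z$ to $=^2_T$. If $Y:=\{\alpha\in Z\mid\eta(\alpha)\neq\xi(\alpha)\}$ is stationary, then stationarily many $\delta\in T\cap\itr(Y)$ satisfy $p_\delta=\eta\restriction\delta$. At these points, $f_{Z,T}(\eta)$ takes the value $1$ and $f_{Z,T}(\xi)$ takes the value $0$. So $f_{Z,T}$ is a reduction.

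$\br$ In Case~(1), use $f_{X,S}$.

$\br$ In Case~(2), identify $2\times\theta$ with a subset of $\lambda$. Let $f(\eta)(\delta)$ be the pair whose first entry is $f_{X\setminus S,S}(\eta)(\delta)$, and whose second entry is $\eta(\delta)$ if $\delta\in X$, and $0$ otherwise. The first entries detect stationary disagreement on $X\setminus S$, and the second entries detect it on $X\cap S$.

$\br$ In Case~(3), let $f(\eta)$ agree with $\eta$ on $A$, and with $f_{X\setminus A,S\setminus A}(\eta)$ elsewhere.
\end{proof}

It remains to prove the necessity in Clause~(3) of Theorem~C. The set $A$ will be read off from the behaviour of a canonical reduction at a generic point.

\begin{lemma}\label{finite}
If $\theta$ is finite and ${=^\theta_X}\redum{=^\theta_S}$, then there is $A\s X\cap S$ such that $X\setminus A$ reflects internally to $S\setminus A$.
\end{lemma}
\begin{proof}
Fix an $X$-canonical $g$ such that $f_g$ is a reduction, and a Cohen ground $W$ containing $X$, $S$ and $g$. For $\eta\in\theta^\kappa$, let
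$$A(\eta):=\{\delta\in X\cap S\mid g_\delta(\eta\restriction\delta,j)\neq g_\delta(\eta\restriction\delta,\eta(\delta))\text{ for all }j\in\theta\setminus\{\eta(\delta)\}\}.$$
Write $V[G]$ as an extension of $W$ by $\theta^{<\kappa}\times\add(\kappa,\kappa^+)$. Suppose that the conclusion fails for $A(\eta)$, where $\eta$ is the function added by the first factor. By the $\kappa^+$-cc, the failure is witnessed in the extension by $\mathbb P:=\theta^{<\kappa}\times\add(\kappa,I)$ for some $I\in W$ of size $\kappa$. So there are $t\in\mathbb P$ and $\mathbb P$-names $\dot Y,\dot C$ such that, over $W$, $t$ forces:
\begin{itemize}
\item $\dot Y$ is a stationary subset of $X\setminus A(\dot\eta)$;
\item $\dot C\s E$ is a club, and $\dot C\cap S\cap\itr(\dot Y)\s A(\dot\eta)$.
\end{itemize}

In $W$, let $\mathbb U$ consist of all quadruples $(p,k,q,c)$ such that $(p,k)\in\mathbb P$ extends $t$, $q\in\theta^{\dom(p)}$, $c\s\dom(p)$ is a closed set of ordinals, and:
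\begin{itemize}
\item[(a)] $(p,k)$ forces that $c\s\dot C$;
\item[(b)] $g_\delta(p\restriction\delta,p(\delta))=g_\delta(q\restriction\delta,q(\delta))$ for all $\delta\in c\cap S$;
\item[(c)] $(p,k)$ forces that $\{\alpha\mid p(\alpha)\neq q(\alpha)\}\s\dot Y\cup\itr(\dot Y)$.
\end{itemize}
A condition $(p',k',q',c')$ extends $(p,k,q,c)$ iff $(p',k')$ extends $(p,k)$, $q'\supseteq q$ and $c'\cap\dom(p)=c$. Any extension $(p',k')$ of $(p,k)$ gives rise to an extension of $(p,k,q,c)$: keep $c$, and continue $q$ by copying $p'$. We call this \emph{copying}. In particular, $\mathbb U$ is atomless, and its size is $\kappa$.

\begin{claim}
$\mathbb U$ is ${<}\kappa$-closed.
\end{claim}
\begin{proof}
Let $(p,k,q,c)$ be the coordinatewise union of a decreasing sequence of length less than $\kappa$. If $c$ is closed, this is a lower bound. Otherwise, the only missing point is $\delta:=\sup(c)$, and $\delta=\dom(p)$. By (a), $(p,k)$ forces that $\delta\in\dot C$. It suffices to find $i<\theta$ such that $(p\cc i,k,q\cc0,c\cup\{\delta\})$ is a condition.

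$\br$ If $\delta\notin S$ or $p\sim_\delta q$, take $i:=0$.

$\br$ Otherwise, (c) and Lemma~\ref{trans} imply that $(p,k)$ forces $\delta\in\itr(\dot Y)$, and hence $\delta\in A(\dot\eta)$. This is then forced by $(p\cc i,k)$ for every $i<\theta$, which means that $g_\delta(p,\cdot)$ is injective. As $\theta$ is finite, this map is onto $\theta$. Pick $i$ with $g_\delta(p,i)=g_\delta(q,0)$. Then (b) holds, and so does (c), because $\delta$ is forced to be in $\itr(\dot Y)$.
\end{proof}

\begin{claim}
Let $u\in\mathbb U$, and let $\dot D$ be a $\mathbb U$-name for a club. There are an extension $(p,k,q,c)$ of $u$ and $\delta\in c\cap X$ with $p(\delta)\neq q(\delta)$, such that this extension forces $\delta\in\dot D$.
\end{claim}
\begin{proof}
Let $H$ be $\mathbb P$-generic over $W$ and contain the $\mathbb P$-part of $u$. Let $\eta$ and $Y$ be the values of $\dot\eta$ and $\dot Y$. In $W[H]$, we build a decreasing sequence of conditions $u_\nu=(p_\nu,k_\nu,q_\nu,c_\nu)$, $\nu<\kappa$, below $u$, and a continuous increasing sequence of ordinals $\gamma_\nu$, such that:
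\begin{itemize}
\item $(p_\nu,k_\nu)\in H$, $\dom(p_\nu)=\gamma_\nu+1$ and $p_\nu(\gamma_\nu)=q_\nu(\gamma_\nu)$;
\item $u_{\nu+1}$ forces that $\dot D$ meets the interval $(\gamma_\nu,\gamma_{\nu+1})$, and $(p_{\nu+1},k_{\nu+1})$ forces that $\dot C$ meets it;
\item all initial segments of $\{\gamma_\mu\mid\mu\le\nu\}$ belong to $M_{\gamma_{\nu+1}}$.
\end{itemize}

$\br$ Obtain $u_0$ from $u$ by copying one more value of $\eta$.

$\br$ Given $u_\nu$, consider its extensions that decide an element of $\dot D$ above $\gamma_\nu$ and whose $\mathbb P$-part decides an element of $\dot C$ above $\gamma_\nu$. By copying, their $\mathbb P$-parts are dense below $(p_\nu,k_\nu)$. Pick one whose $\mathbb P$-part is in $H$, and obtain $u_{\nu+1}$ by copying a long enough stretch of $\eta$.

$\br$ At a limit $\nu$, let $\delta:=\gamma_\nu$, and let $(p,k,q,c)$ be the union of the earlier conditions. It lies in $W$, and $(p,k)\in H$ forces that $\delta\in\dot C$. The functions $p$ and $q$ agree on the $\delta$-internal club $\{\gamma_\mu\mid\mu<\nu\}$, so $p\sim_\delta q$. Hence $u_\nu:=(p\cc\eta(\delta),k,q\cc\eta(\delta),c\cup\{\delta\})$ is a condition.

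As $Y$ is stationary in $W[H]$, there is a limit $\nu$ with $\delta:=\gamma_\nu\in Y$. Let $(p,k,q,c)$ be the union at that stage. Since $\delta\in X\setminus A(\eta)$ and $p\sim_\delta q$, there is $j\neq\eta(\delta)$ such that, if $\delta\in S$, then $g_\delta(q,j)=g_\delta(p,\eta(\delta))$. Pick $(p',k')\in H$ that extends $(p\cc\eta(\delta),k)$ and forces $\delta\in\dot Y$. Continue $q\cc j$ to $q'$ by copying $p'$. Then $(p',k',q',c\cup\{\delta\})$ is a condition. It extends $u_\mu$ for all $\mu<\nu$, so it forces that $\delta\in\dot D$.
\end{proof}

By the first claim and Fact~\ref{cohen}, $V[G]$ contains a $\mathbb U$-generic filter over $W$ whose extension is a Cohen ground. Let $\eta^*$, $\xi^*$ and $C^*$ be the unions of its first, third and fourth coordinates. By the second claim, $C^*$ is a club, and $\eta^*,\xi^*$ differ on a subset of $X$ that is stationary in that ground, hence in $V[G]$. By (b), $f_g(\eta^*)$ and $f_g(\xi^*)$ agree on $C^*$. This contradicts the fact that $f_g$ is a reduction.
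\end{proof}

\begin{proof}[Proof of Theorems A and C]
Theorem~C is the conjunction of Lemmas \ref{necessary}, \ref{sufficient} and \ref{finite}. Theorem~A follows from Corollary~\ref{filters} and from Theorem~C(1) for $\theta=\kappa$ and $\lambda=2$.
\end{proof}

\begin{remark}
The criteria in Clauses (2) and (3) of Theorem~C behave differently. Suppose that $\kappa=\omega_2$, that the continuum hypothesis holds, and that in $V[G]$ every stationary subset of $S^2_0$ reflects. Subsets of $S^2_1$ never reflect, so Lemma~\ref{compare} and Theorem~C show that $=^\kappa_\kappa$ is reducible to $=^\kappa_{S^2_1}$, while $=^2_\kappa$ is not reducible to $=^2_{S^2_1}$.
\end{remark}

\begin{question}
Is the criterion of Theorem~C(3) necessary also for finite $\theta<\lambda<2\cdot\theta$?
\end{question}

\section{Killing all nontrivial reductions}\label{secMin}

We use the same kind of model as \cite[Corollary~5.12]{FMR}: a square sequence is added first, and Cohen sets afterwards. Call $\vec C=\langle C_\alpha\mid\alpha\in\Gamma\rangle$ a \emph{square sequence} iff $\Gamma$ is a closed set of nonzero limit ordinals and, for all $\alpha\in\Gamma$:
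\begin{itemize}
\item $C_\alpha$ is a club in $\alpha$ with $\otp(C_\alpha)<\alpha$;
\item if $\beta\in\acc(C_\alpha)$, then $\beta\in\Gamma$ and $C_\beta=C_\alpha\cap\beta$.
\end{itemize}

\begin{lemma}[folklore]\label{addsquare}
There is a ${<}\kappa$-distributive forcing of size $\kappa$ that adds a square sequence indexed by a club in $\kappa$.
\end{lemma}
\begin{proof}
Force with the square sequences indexed by nonempty bounded subsets of $\kappa$, ordered by end-extension. Any ordinal of countable cofinality above the top of a condition can be added to it, with a club of order-type $\omega$. So the generic index set is a club.

To meet $\mu<\kappa$ many dense open sets, first extend so that the top exceeds $\mu$. Then build a strictly decreasing sequence of conditions with tops $\gamma_i$, $i\le\mu$, meeting the sets at successor stages. At a limit $i$, let $\gamma_i:=\sup_{j<i}\gamma_j$ and $C_{\gamma_i}:=\{\gamma_j\mid j<i\}$. This club coheres with the earlier ones, and its order-type is $i\le\mu<\gamma_i$.
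\end{proof}

\begin{lemma}\label{usesquare}
If there is a square sequence indexed by a club $\Gamma\s\kappa$, then every stationary $X\s\kappa$ has a stationary subset $Y$ for which $\itr(Y)$ is nonstationary.
\end{lemma}
\begin{proof}
By Fodor's lemma, $\alpha\mapsto\otp(C_\alpha)$ is constant on some stationary $Y\s X\cap\Gamma$. Let $\delta\in\Gamma\cap E(\vec C)$ have uncountable cofinality. For $\beta\in\acc(C_\delta)$, we have $C_\delta\cap\beta=C_\beta\in M_\delta$. So $C_\delta$ is $\delta$-internal, and $\acc(C_\delta)$ contains at most one point of $Y$. A tail of $\acc(C_\delta)$ now witnesses that $\delta\notin\itr(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem~D]
Force as in Lemma~\ref{addsquare}, and then with $\add(\kappa,\kappa^+)$. Both steps preserve cofinalities and $\kappa^{<\kappa}=\kappa$. In the final model, Lemma~\ref{usesquare} shows that no stationary set reflects internally to any set. So Clause~(1) follows from Theorem~A,\footnote{In particular, no stationary set $\mathfrak f$-reflects to itself in this model. This is incompatible with Clause~(2) of \cite[Corollary~5.12]{FMR}, which we do not use.} and the forward implication of Clause~(2) follows from Lemma~\ref{necessary}. Conversely, if $X\setminus S$ is nonstationary and $\theta\le\lambda$, then the map that replaces all values outside of $X$ by $0$ is a reduction.
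\end{proof}

\begin{question}[Friedman--Hyttinen--Kulikov, \cite{FHK15}]
For a regular $\mu<\kappa$, is $=^\kappa_{\kappa\cap\cof(\mu)}$ reducible to $=^2_{\kappa\cap\cof(\mu)}$?
\end{question}

In $\mathsf L$, the answer is positive for all $\mu$, by \cite[Theorem~2.14 and Corollary~4.6]{FMR}. In the model of Theorem~D, it is negative for all $\mu$; there, even $=^3_S$ is not reducible to $=^2_S$, for any stationary $S$. For $\mu=\omega$, forcing with $\add(\kappa,\kappa^+)$ alone gives a negative answer, by Theorem~C(1), since internal traces avoid $\cof(\omega)$.

\section{Indestructible fake reflection}\label{secInd}

We now give two situations in which internal reflection outruns classical reflection. By Lemma~\ref{usesquare}, the hypotheses must be strong enough to refute square.

A model $N\prec H_\Theta$ is \emph{guessing} iff, whenever $z$ is a subset of an element of $N$ and $z\cap y\in N$ for all countable $y\in N$, there is $b\in N$ with $b\cap N=z\cap N$.

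\begin{fact}\label{pfa}
$\pfa$ implies that $2^{\aleph_1}=\aleph_2$. In addition:
\begin{enumerate}
\item (Viale--Wei\ss, \cite{VW}) $\pfa$ implies that, for every large enough regular $\Theta$, the guessing models $N\prec H_\Theta$ with $|N|=\aleph_1$ and $\omega_1\s N$ form a stationary set.
\item (K\"onig--Yoshinobu, \cite{KY}) $\pfa$ is preserved by ${<}\omega_2$-closed forcing.
\end{enumerate}
\end{fact}

\begin{thm}\label{pfareflect}
If $\pfa$ holds, then $\omega_2$ reflects internally to $S^2_1$.
\end{thm}
\begin{proof}
Given a stationary $Y\s\omega_2$ and a club $C\s\omega_2$, pick $N$ as in Fact~\ref{pfa}(1) with $\vec a,Y,C\in N$. Then $\delta:=N\cap\omega_2$ lies in $C\cap E$, and $M_\delta\s N$.

Let $e$ be a $\delta$-internal club. For a countable $y\in N$, the set $y\cap\omega_2$ is bounded below $\delta$, so $e\cap y\in N$. Hence there is $b\in N$ with $b\s\omega_2$ and $b\cap\delta=e$. By elementarity, $b$ is a club in $\omega_2$, and so $e$ meets $Y$ and $\otp(e)>\omega$. The latter rules out $\cf(\delta)=\omega$, by Remark~\ref{basic}(2). Altogether, $\delta\in C\cap\itr(Y)$.
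\end{proof}

The next proof borrows the first step of the Magidor--Shelah proof of the tree property at successors of singular cardinals \cite{MS}. Under its hypothesis, $\kappa^{<\kappa}=\kappa$ holds by Solovay's theorem.

\begin{thm}\label{screflect}
Suppose that $\langle\rho_n\mid n<\omega\rangle$ is an increasing sequence of supercompact cardinals, and $\kappa=(\sup_n\rho_n)^+$. Then $\kappa$ reflects internally to $\kappa\cap\cof({<}\rho_0)$.
\end{thm}
\begin{proof}
Let $Y\s\kappa$ be stationary. We may assume that $Y\s\cof(\nu)$ for a single regular $\nu$. Let $j:V\to N$ witness that $\rho_0$ is $\kappa$-supercompact, and put $\delta:=\sup(j[\kappa])$. Then $\delta\in j(C)$ for every club $C\s\kappa$, and $\cf^N(\delta)=\kappa<j(\rho_0)$. So it suffices to show that $\delta\in j(\itr(Y))$. Suppose instead that, in $N$, $e$ is a $\delta$-internal club disjoint from $j(Y)$.

For each $\gamma<\kappa$, $e\cap j(\gamma)\in j(M_\beta)$ for some $\beta<\kappa$. As $M_\beta$ is a countable union of sets of size less than $\sup_n\rho_n$, there are $n<\omega$ and a family $\mathcal A_\gamma$ of size at most $\rho_n$ with $e\cap j(\gamma)\in j(\mathcal A_\gamma)$. A single $\chi=\rho_n$ works for cofinally many $\gamma$, and hence, by taking initial segments, for all $\gamma$. We may also assume that all members of $\mathcal A_\gamma$ are closed subsets of $\gamma$ disjoint from $Y$. Fix $b:\kappa\to\kappa$ such that $e$ meets $[j(\alpha),j(b(\alpha)))$ for all $\alpha<\kappa$.

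\begin{claim}
If $\gamma<\kappa$ is closed under $b$ and $\cf(\gamma)>2^\chi$, then $\gamma\notin\tr(Y)$.
\end{claim}
\begin{proof}
For $\alpha<\gamma$, let $\mathcal Z_\alpha$ consist of the members of $\mathcal A_\gamma$ that meet $[\alpha,b(\alpha))$. It is nonempty, since $e\cap j(\gamma)\in j(\mathcal Z_\alpha)$. As $\cf(\gamma)>2^\chi$, the same family occurs for cofinally many $\alpha<\gamma$. Any member of it is a club in $\gamma$ disjoint from $Y$.
\end{proof}

Pick $m$ with $\rho_m>\max\{\nu,2^\chi\}$, and let $i$ witness that $\rho_m$ is $\kappa$-supercompact. The ordinal $\sup(i[\kappa])$ is closed under $i(b)$ and has cofinality $\kappa>2^\chi=i(2^\chi)$. As $i$ is continuous at points of cofinality $\nu$, the set $i[Y]\s i(Y)$ is stationary in this ordinal. By elementarity, this contradicts the claim.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Work in the extension by $\add(\kappa,\kappa^+)$.

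$\br$ In the first case, $\pfa$ still holds. By Theorem~\ref{pfareflect} and Corollary~\ref{filters}, $S^2_1$ has two disjoint stationary subsets $X,S$, to each of which $\omega_2$ reflects internally.

$\br$ In the second case, the cardinals $\rho_n$ remain supercompact. By Theorem~\ref{screflect}, $X:=\kappa\cap\cof(\rho_0)$ reflects internally to $S:=\kappa\cap\cof({<}\rho_0)$.

In both cases, $X$ $\mathfrak f$-reflects to $S$. But no point of $S$ has a larger cofinality than the points of $X$, so no subset of $X$ reflects in $S$.
\end{proof}

Finally, Question~2.12 of \cite{AHKM} asks for a model in which a certain chain of reductions is strict. For $\kappa=\omega_2$, the strictness of its second link was obtained in \cite[Theorem~E]{FMR} from Martin's Maximum. We get both links from $\pfa$.

\begin{cor}
Suppose that $\pfa$ holds. After forcing with $\add(\omega_2,\omega_3)$,
$${=^2_{S^2_0}}\reduO{=^{\omega_2}_{S^2_0}}\reduO{=^2_{S^2_1}},$$
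and neither reduction can be reversed by a Baire measurable map.
\end{cor}
\begin{proof}
The first reduction is the inclusion map. The second comes from Fact~\ref{pfa}(2), Theorem~\ref{pfareflect} and Lemma~\ref{sufficient}(1). No stationary set reflects internally to $S^2_0$, so Lemma~\ref{necessary} excludes both reversals.
\end{proof}

\end{document}
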